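\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Global stability of the compact pairwise SIS epidemic model\\ for arbitrary degree distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the large time behaviour of the compact pairwise model of House and Keeling, which describes an SIS epidemic on a network with heterogeneous degrees. Its endemic equilibrium was known to be stable only locally, and only just above the epidemic threshold. We prove that, for every degree distribution with finite mean and every infection rate above the threshold, this equilibrium attracts exponentially fast all solutions in which the disease is initially present. At and below the threshold every solution converges to the disease free equilibrium, and we compute the speed of extinction. The proof rests on an explicit Lyapunov function, made of a relative entropy and of a corrector which does not depend on the degree distribution.
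\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we prove a global threshold theorem for the compact pairwise model of an SIS epidemic on a network. In an SIS epidemic, each vertex of a graph is either susceptible (S) or infectious (I). An infectious vertex transmits the disease along each of its edges at rate $\lambda$, and becomes susceptible again at rate $1$. Since recovery brings no immunity, the disease may persist. One wants to know when it does, and whether its prevalence then settles down.

The expected number of infectious vertices does not solve a closed equation. Its derivative involves the number of SI edges, whose derivative involves paths with three vertices, and so on. Pairwise models close this hierarchy by expressing triples in terms of pairs. Unlike mean field models, they retain the correlation between the states of neighbours. They are approximations of the stochastic epidemic, and our results concern the closed differential equations themselves.

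Pairwise models go back to Matsuda, Ogita, Sasaki and Sato \cite{MOSS} and to Keeling, Rand and Morris \cite{KRM}. Eames and Keeling \cite{EK} extended them to networks with heterogeneous degrees, with a number of equations which is quadratic in the number of distinct degrees. House and Keeling \cite{HK} then introduced the \emph{compact} pairwise model, which has one equation for each degree and three equations for the edges. A further reduction was proposed by Simon and Kiss \cite{SK} and analysed by Corcoran and Hastings \cite{CH}. The book of Kiss, Miller and Simon \cite{KMS} gives a systematic account of these models.

For the degree based mean field model of Pastor-Satorras and Vespignani \cite{PSV} with bounded degrees, global stability is a special case of a classical theorem of Lajmanovich and Yorke \cite{LY}. For the compact pairwise model, the best results that we know of are those of Nagy and Simon \cite{NS}, who consider finitely many degrees. Write $\langle k\rangle$ and $\langle k^2\rangle$ for the first two moments of the degree distribution, and $\lambda_c=\langle k\rangle/(\langle k^2\rangle-\langle k\rangle)$. They show that the disease free equilibrium loses its linear stability at $\lambda_c$, and that there is a unique endemic equilibrium when $\lambda>\lambda_c$. They prove that the latter is locally stable if $\lambda-\lambda_c$ is small enough. They also prove that the disease free equilibrium is globally stable for $\lambda<\lambda_c$, provided that $\langle k^2\rangle\ge(2+\sqrt2)\langle k\rangle$ or that the network has only two distinct degrees. This leaves open the global behaviour at every $\lambda>\lambda_c$, and even the local stability of the endemic equilibrium away from the threshold. In particular, it does not rule out sustained oscillations.

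We settle these questions under the sole assumption that the mean degree is finite. If $\lambda\le\lambda_c$, every solution converges to the disease free equilibrium. If $\lambda>\lambda_c$, every solution with some initial infection converges exponentially fast to the endemic equilibrium. This covers power law distributions with infinite variance, for which $\lambda_c=0$.

Let us describe the method. The degree classes interact only through the probability $\theta(t)$ that a neighbour of a susceptible vertex is infectious. We first regard $\theta$ as a given function, which makes the remaining equations linear. Solutions of the model are then fixed points of a map acting on $\theta$, and equilibria are the zeros of a concave function of one variable. Forien and Pardoux \cite{FP} use such a forced process, and a concave fixed point equation, for household epidemics. They obtain convergence by iterating upper and lower bounds, and a monotone iteration is also used in \cite{NS}. In our model, however, the feedback on $\theta$ has no fixed sign: infecting vertices of high degree lowers the mean degree of the susceptible vertices, which can slow down the growth of $\theta$.

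We construct a Lyapunov function instead. The first observation is that the correlation coefficient of SS edges, a quantity of the kind introduced by Keeling \cite{Ke}, solves an equation from which the degree distribution has disappeared. We then consider the relative entropy of the degree classes with respect to the equilibrium of the forced system, plus a potential in $\theta$. Functions of this form are known to be Lyapunov functions for some nonlinear Markov processes, see Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR}, and the way we split the model into two interconnected systems is close to the work of Angeli \cite{An} on counterclockwise input--output dynamics. Here the derivative of this function contains an error term whose coefficient can be as large as $1+\lambda$. The main step is to find a corrector which reduces this term so that the entropy dissipation absorbs it, for every $\lambda$ and every degree distribution.

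Here is the plan of the rest of the paper. Section~\ref{sec:model} introduces the equations. Section~\ref{sec:results} states Theorem~\ref{thm:existence} on existence and uniqueness, Theorem~\ref{thm:main} on the large time behaviour, and Theorem~\ref{thm:rates} on the speed of convergence. Section~\ref{sec:forced} contains the change of variables and the forced system, which yield Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. The Lyapunov function is built in Section~\ref{sec:lyapunov}, and Section~\ref{sec:large} deduces the other two theorems from it.

\section{Definition of the model}\label{sec:model}

Let $(p_k,\,k\ge1)$ be a probability distribution with finite mean $\langle k\rangle=\sum_k kp_k$, where $p_k$ is the proportion of vertices of degree $k$. We write $\K=\{k:p_k>0\}$, and all sums over $k$ run over $\K$. The vertex at the end of a uniformly chosen edge has degree $k$ with probability
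\[
q_k=\frac{kp_k}{\langle k\rangle}.
\]
We choose the unit of time so that the recovery rate is $1$, and we fix the infection rate $\lambda>0$.

Let $s_k$ and $i_k=1-s_k$ be the proportions of susceptible and infectious vertices among those of degree $k$. Let $[SS]$, $[SI]$ and $[II]$ be the proportions of oriented edges whose endpoints are in the indicated states. We set
\[
S=\sum_kq_ks_k,\qquad I=1-S,\qquad K=\sum_kkq_ks_k .
\]
A \emph{state} is a family $((s_k)_{k\in\K},[SS],[SI],[II])$ of numbers in $[0,1]$ such that
\begin{equation}\label{eq:state}
S>0,\qquad [SS]+[SI]=S,\qquad [SI]+[II]=I .
\end{equation}
The two identities hold for any configuration on any graph, as one sees by counting edges. To a state we associate
\[
\theta=\frac{[SI]}{S}\in[0,1],\qquad Q=\frac1{S^2}\sum_k(k-1)q_ks_k=\frac{K-S}{S^2}.
\]
The compact closure treats the neighbours of a susceptible vertex as being independently infectious with probability $\theta$, whatever the degree of that vertex. The densities of SSI and ISI paths are then $Q[SS][SI]$ and $Q[SI]^2$, and one arrives at the following system.

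\begin{definition}[Compact pairwise SIS model]\label{def:model}
A solution of the compact pairwise model is a map from $\R_+$ to the set of states, with continuous coordinates, which satisfies the integrated form of
\begin{align}
\ddt s_k&=i_k-\lambda k\theta s_k,\qquad k\in\K,\label{eq:s}\\
\ddt[SS]&=2[SI]-2\lambda Q[SS][SI],\label{eq:SS}\\
\ddt[SI]&=[II]-(1+\lambda)[SI]+\lambda Q[SI]\big([SS]-[SI]\big),\label{eq:SI}\\
\ddt[II]&=-2[II]+2\lambda[SI]+2\lambda Q[SI]^2.\label{eq:II}
\end{align}
An equilibrium is a constant solution.
\end{definition}

When $\K$ is finite, this is the system studied in \cite{NS}, written for proportions rather than numbers. When the degree has infinite variance, $K$ and $Q$ may be infinite, and we agree that $0\cdot\infty=0$. The equations still make sense. Indeed, integrating \eqref{eq:s} and summing against $q_k$ gives
\begin{equation}\label{eq:thetaK}
\lambda\int_0^t\theta K=S(0)-S(t)+\int_0^tI\le1+t ,
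\end{equation}
so that $Q[SI]\le\theta K/S$ is locally integrable and $S$ is locally absolutely continuous.

\section{Main results}\label{sec:results}

\paragraph*{Existence and uniqueness of solutions.}
If $\K$ is infinite, Definition~\ref{def:model} involves infinitely many equations with unbounded coefficients, so we first check that it is well posed.

\begin{theorem}\label{thm:existence}
Every state is the initial value of a solution of the compact pairwise model. This solution is unique if $\sum_kk^2p_k<\infty$ or if $[SI](0)>0$.
\end{theorem}

The proof is given in Section~\ref{sec:existence}. The next two theorems apply to every solution, and do not rely on these conditions for uniqueness.

\paragraph*{Large time behaviour of the model.}
The \emph{disease free equilibrium} is the state where $s_k=1$ for all $k$, $[SS]=1$ and $[SI]=[II]=0$. Any other equilibrium is called \emph{endemic}. The threshold parameter is
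\begin{equation}\label{eq:R}
R=\lambda\sum_k(k-1)q_k=\lambda\,\frac{\langle k^2\rangle-\langle k\rangle}{\langle k\rangle}\in[0,\infty].
\end{equation}
Convergence of states means convergence of each coordinate. By dominated convergence, it implies that of $S$, of $I$ and of the prevalence $\sum_kp_ki_k$.

\begin{theorem}[Large time behaviour of the compact pairwise model]\label{thm:main}
Let $(p_k)$ be any degree distribution with finite mean.
\begin{enumerate}
\item If $R>1$, there is a unique endemic equilibrium, and every solution with $I(0)>0$ converges to it as $t\to\infty$.
\item If $R\le1$, every solution converges to the disease free equilibrium as $t\to\infty$.
\end{enumerate}
\end{theorem}

This is proved in Subsection~\ref{subsec:convergence}. We shall see that the endemic equilibrium is given by $s_k^*=1/(1+\lambda k\theta_*)$, where $\theta_*$, its value of $\theta$, is the only solution in $(0,1)$ of
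\begin{equation}\label{eq:thetastar}
\sum_k\frac{q_k}{1+\lambda k\theta}=\frac{1-\theta}{1+\lambda\theta(1-\theta)}.
\end{equation}

\paragraph*{Speed of convergence.}
Our last result gives the rates in the three regimes.

\begin{theorem}\label{thm:rates}
Consider a solution with $I(0)>0$.
\begin{enumerate}
\item If $R>1$, there is $c>0$, depending only on $\lambda$ and $(p_k)$, such that
\[
\sup_k|s_k(t)-s_k^*|+|\theta(t)-\theta_*|=O(e^{-ct})\quad\text{as }t\to\infty .
\]
If moreover $\K$ is finite, the endemic equilibrium is stable in the sense of Lyapunov. It is thus globally asymptotically stable in the set of states with $I>0$.
\item If $R=1$ and $M=\sum_k(k-1)^2q_k$ is finite, then
\[
\lim_{t\to\infty}t\,I(t)=\frac{(1+\lambda)(2+\lambda)}{2\lambda^2M}.
\]
\item If $R<1$, then $t^{-1}\log I(t)\to-\kappa$, where $\kappa$ is the only root in $(0,1)$ of
\[
(1+\lambda-R-\kappa)(2-\kappa)=2\lambda .
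\]
\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{subsec:rates}. Since the three edge variables are polynomials in $S$ and $\theta$, they too converge exponentially fast in case (i).

\begin{remark}\leavevmode
\begin{enumerate}
\item If all vertices have degree $d$, the model is the homogeneous pairwise model, which is a planar system (see \cite{KMS}). Then $R=\lambda(d-1)$, and \eqref{eq:thetastar} gives $\theta_*=1-1/R$.
\item If the degree has infinite variance, then $R=\infty$. The epidemic converges to an endemic equilibrium for every $\lambda>0$.
\item Theorem~\ref{thm:main}(ii) removes the assumptions on the network made in \cite{NS}, which exclude for instance the uniform distribution on $\{2,3,4\}$. It also covers the case $R=1$.
\end{enumerate}
\end{remark}

\section{The forced system}\label{sec:forced}

\subsection{A change of variables}

We replace the three edge variables by the single variable
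\[
u=\frac{[SS]}{S^2},
\]
which would equal $1$ if neighbours were independent. Set $b(\theta)=1+\lambda\theta(1-\theta)$.

\begin{lemma}\label{lem:u}
Along any solution,
\begin{align}
\dot u&=\frac2S\big(b(\theta)-u\big),\label{eq:u}\\
\theta&=1-uS.\label{eq:closure}
\end{align}
Conversely, let $(s_k)$, $u$ and $\theta$ be continuous functions, with $\theta\in[0,1]$, which satisfy \eqref{eq:s}, \eqref{eq:u} and \eqref{eq:closure}, and whose initial values are those of a state. Then $[SS]=(1-\theta)S$, $[SI]=\theta S$ and $[II]=I-\theta S$ define a solution.
\end{lemma}

\begin{proof}
Equation \eqref{eq:closure} follows from \eqref{eq:state}. By \eqref{eq:thetaK}, for almost every $t$,
\begin{equation}\label{eq:Sdot}
\dot S=I-\lambda\theta(S+QS^2).
\end{equation}
Since $[SS]/S=1-\theta$, we obtain from \eqref{eq:SS} that
\begin{align*}
S^2\dot u&=\ddt[SS]-2(1-\theta)\dot S\\
&=2\theta S-2\lambda\theta(1-\theta)QS^2-2(1-\theta)(1-S)+2\lambda\theta(1-\theta)(S+QS^2)\\
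&=2S\,b(\theta)-2(1-\theta),
\end{align*}
which is \eqref{eq:u}. Note that the terms containing $Q$ have cancelled.

For the converse, \eqref{eq:s} keeps each $s_k$ in $(0,1]$ for $t>0$, and implies \eqref{eq:Sdot}. The above computation, read backwards, gives \eqref{eq:SS}. Differentiating $[SI]=S-[SS]$ and $[II]=I-[SI]$ then gives \eqref{eq:SI} and \eqref{eq:II}. Finally $[II]$ stays nonnegative, because its derivative is at least $-2[II]$.
\end{proof}

\subsection{Bounds on the forced system}

If we drop the constraint \eqref{eq:closure} and prescribe $\theta$, then \eqref{eq:s} and \eqref{eq:u} become linear equations, which can be solved one after the other.

\begin{definition}[The forced system]
Fix an initial state and a continuous function $\theta:\R_+\to[0,1]$. The system forced by $\theta$ is the solution $((s_k)_{k\in\K},u)$ of \eqref{eq:s} and \eqref{eq:u}, with $S=\sum_kq_ks_k$, started from this state.
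\end{definition}

By Lemma~\ref{lem:u}, solving the model amounts to finding a function $\theta$ whose forced system satisfies \eqref{eq:closure}. In particular, the following bounds hold for every solution.

\begin{lemma}\label{lem:bounds}
For $t>0$, the forced system satisfies
\begin{equation}\label{eq:lower}
\frac{1-e^{-t}}{1+\lambda k}\le s_k(t)\le1,\qquad I(t)\ge I(0)e^{-t},\qquad 0<u(t)\le\max\{u(0),1+\lambda\}.
\end{equation}
Moreover $S$ is bounded below on $\R_+$ by a positive constant, and $S$, $u$ and each $s_k$ are uniformly continuous on $\R_+$. Neither this constant nor the moduli of continuity depend on $\theta$.
\end{lemma}

\begin{proof}
We have $1-(1+\lambda k)s_k\le\dot s_k\le1-s_k$. This gives the first two bounds in \eqref{eq:lower}, as well as
\[
S(t)\ge\sum_kq_k\min\Big\{s_k(0),\frac1{1+\lambda k}\Big\}>0 .
\]
The bounds on $u$ follow from \eqref{eq:u} and $1\le b\le1+\lambda$, and they imply that $\dot u$ is bounded. Finally $|\dot s_k|\le1+\lambda k$, so that
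\[
|S(t)-S(t')|\le\sum_kq_k\min\{1,(1+\lambda k)|t-t'|\},
\]
and the right hand side tends to $0$ with $|t-t'|$.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:existence}

We begin by showing that solutions leave the boundary of the state space at once. This will also justify the computations of Section~\ref{sec:lyapunov}.

\begin{lemma}\label{lem:positive}
Consider a solution with $I(0)>0$. Then $S(t)$ and $\theta(t)$ belong to $(0,1)$ for all $t>0$. For $0<t_0<t_1$, there is a constant $C$ such that, for all $k\in\K$ and $t\in[t_0,t_1]$,
\begin{equation}\label{eq:interior}
C^{-1}\le ks_k(t)\le C,\qquad i_k(t)\ge C^{-1}.
\end{equation}
In particular $S$ and $\theta$ are continuously differentiable on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower} and \eqref{eq:closure}, $S<1$ and $\theta<1$ for $t>0$. By \eqref{eq:SI},
\[
\ddt[SI]\ge I-\big(2+\lambda+\lambda Q[SI]\big)[SI].
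\]
As $Q[SI]$ is locally integrable and $I>0$, we get $[SI](t)>0$, hence $\theta(t)>0$, for $t>0$.

Let $\varepsilon>0$ be the minimum of $\theta$ on $[t_0/2,t_1]$. On this interval $\dot s_k\le1-\lambda k\varepsilon s_k$ and $\ddt i_k\ge\lambda\varepsilon-(1+\lambda\varepsilon)i_k$. Hence, on $[t_0,t_1]$,
\[
s_k\le e^{-\lambda k\varepsilon t_0/2}+\frac1{\lambda k\varepsilon},\qquad
i_k\ge\frac{\lambda\varepsilon}{1+\lambda\varepsilon}\big(1-e^{-t_0/2}\big).
\]
Together with \eqref{eq:lower}, this gives \eqref{eq:interior}. The series $\sum_kq_k\dot s_k$ thus converges uniformly on $[t_0,t_1]$, and the last assertion follows from \eqref{eq:u} and \eqref{eq:closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
It is enough to construct a solution on $[0,1]$, since we may then start again from the state reached at time $1$. Given a continuous function $\theta:[0,1]\to[0,1]$, let $((s_k),u)$ be the system forced by $\theta$, and set
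\[
\Gamma\theta=(1-uS)^+ .
\]
Then $\Gamma$ maps the closed convex set $C([0,1],[0,1])$ into itself, and its range is equicontinuous by Lemma~\ref{lem:bounds}. If $\theta_n\to\theta$ uniformly, then each $s_k$ converges uniformly, hence so does $S$ by dominated convergence, and so does $u$. Thus $\Gamma$ is continuous, and it has a fixed point $\theta$ by Schauder's theorem.

On the set of times where $uS>1$, we have $\theta=0$ and $u>1$, so that
\[
\ddt(uS)=2(1-u)+u(1-S)=2-u-uS<0 .
\]
Since $uS\le1$ at time $0$, this set is empty. Therefore \eqref{eq:closure} holds, and Lemma~\ref{lem:u} provides a solution.

We turn to uniqueness. Consider two solutions with the same initial state, and mark the second one with a prime. The function $K'$ is locally integrable on $\R_+$. This is clear if $\sum_kk^2p_k<\infty$. If $[SI](0)>0$, it follows from \eqref{eq:thetaK}, because $\theta'$ is then continuous and positive on $\R_+$ by Lemma~\ref{lem:positive}. From
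\begin{equation}\label{eq:difference}
\ddt(s_k-s_k')=-(1+\lambda k\theta)(s_k-s_k')-\lambda ks_k'(\theta-\theta')
\end{equation}
we deduce that $\sum_kq_k|s_k(t)-s_k'(t)|\le\lambda\int_0^tK'|\theta-\theta'|$. Let $\delta=|u-u'|+\sum_kq_k|s_k-s_k'|$. By \eqref{eq:u}, \eqref{eq:closure} and Lemma~\ref{lem:bounds}, both $|\theta-\theta'|$ and $|\dot u-\dot u'|$ are bounded by a constant times $\delta$. Hence $\delta(t)\le C\int_0^t(1+K')\delta$, and $\delta=0$ by Gronwall's lemma.
\end{proof}

\section{A Lyapunov function for the compact pairwise model}\label{sec:lyapunov}

Throughout this section we consider a solution with $I(0)>0$, at times $t>0$, so that Lemma~\ref{lem:positive} applies.

The two sides of \eqref{eq:thetastar} will be denoted by
\[
m(\theta)=\sum_k\frac{q_k}{1+\lambda k\theta},\qquad a(\theta)=\frac{1-\theta}{b(\theta)},\qquad\theta\in[0,1].
\]
Thus $m(\theta)$ is the stationary value of $S$ in the system forced by the constant $\theta$. On the other hand, by \eqref{eq:u} and \eqref{eq:closure}, $\dot u$ vanishes exactly when $S=a(\theta)$. We have
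\begin{equation}\label{eq:a}
a'(\theta)=-\frac{1+\lambda(1-\theta)^2}{b(\theta)^2}\le-\frac1{(1+\lambda)^2},\qquad
\frac{1-a(\theta)}{a(\theta)}=\theta\Big(\lambda+\frac1{1-\theta}\Big).
\end{equation}
In particular $a$ is a decreasing diffeomorphism of $[0,1]$. For $S,\theta\in(0,1)$, we define
\begin{equation}\label{eq:r}
\sigma=a^{-1}(S),\qquad r=\frac{S\,(1-a(\theta))}{I\,a(\theta)},\qquad\Delta=I\,\frac{(r-1)^2}{r}.
\end{equation}
Writing $a$ for $a(\theta)$, we note that
\begin{equation}\label{eq:rid}
r-1=\frac{S-a}{Ia},\qquad1-\frac1r=\frac{S-a}{S(1-a)},\qquad a\Delta=\frac{(S-a)^2}{S(1-a)}\ge(S-a)^2 .
\end{equation}
Moreover, $r$ is the ratio of the values of $(1-a)/a$ at $\theta$ and at $\sigma$. Since $\lambda+1/(1-\theta)$ increases with $\theta$, the second formula in \eqref{eq:a} shows that
\begin{equation}\label{eq:between}
\log(\theta/\sigma)\text{ lies between $0$ and }\log r .
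\end{equation}

\subsection{Relative entropy with respect to the forced equilibrium}

Let $\bar s_k(\theta)=1/(1+\lambda k\theta)$, and let $d(x\,\|\,y)$ be the relative entropy of the Bernoulli distribution with parameter $x$ with respect to that with parameter $y$. For $s=(s_k)_{k\in\K}$ and $\theta\in(0,1)$, we set
\begin{align*}
H(s,\theta)&=\sum_kq_k\,d\big(s_k\,\|\,\bar s_k(\theta)\big)\\
&=\sum_kq_k\big\{s_k\log s_k+i_k\log i_k-i_k\log(\lambda k\theta)+\log(1+\lambda k\theta)\big\},\\
D(s,\theta)&=\sum_kq_k\,(\lambda k\theta s_k-i_k)\log\frac{\lambda k\theta s_k}{i_k},\\
\Phi(\theta)&=\int_{1/2}^\theta\big(m(v)-a(v)\big)\frac{dv}v .
\end{align*}
The functions $H$ and $D$ are nonnegative. The function $\Phi$ is bounded below on $(0,1)$, because $-1\le m(v)-a(v)\le1-a(v)\le(1+\lambda)v$. The derivative in $\theta$ of $d(s_k\,\|\,\bar s_k(\theta))$ is $(s_k-\bar s_k(\theta))/\theta$. Hence, whenever $H$ is finite,
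\begin{equation}\label{eq:dtheta}
\frac{\partial}{\partial\theta}\big\{H(s,\theta)+\Phi(\theta)\big\}=\frac{S-a(\theta)}{\theta}.
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $\chi(\theta)=a(\theta)\big(1+\lambda(1-\theta)\big)$ and $Z=(1-1/r)\dot I-2\Delta$. Then
\begin{equation}\label{eq:Z}
\big(S-a(\theta)\big)\frac{\dot\theta}\theta=\chi(\theta)Z,\qquad\ddt\big\{H(s,\theta)+\Phi(\theta)\big\}=-D+\chi(\theta)Z .
\end{equation}
\end{lemma}

\begin{proof}
Since $uS=1-\theta=ab$, we have $b-u=u(S-a)/a=uI(r-1)$. Differentiating \eqref{eq:closure} and using \eqref{eq:u}, we find
\[
\dot\theta=u\dot I-2(b-u)=\frac{1-\theta}S\big(\dot I-2I(r-1)\big).
\]
We multiply by $(S-a)/\theta=(1-1/r)S(1-a)/\theta$. This gives the first identity, because $(1-a)(1-\theta)/\theta=\chi(\theta)$ by \eqref{eq:a}.

By \eqref{eq:interior}, the quantities $d(s_k\,\|\,\bar s_k(\theta))$ and their time derivatives are bounded uniformly in $k$ on compact subsets of $(0,\infty)$. We may therefore differentiate $H$ term by term. As $\ddt i_k=\lambda k\theta s_k-i_k$, the variation of $s$ contributes $-D$. The variation of $\theta$ contributes $\chi(\theta)Z$, by \eqref{eq:dtheta} and the first identity.
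\end{proof}

The next lemma bounds the dissipation $D$ from below. Let
\[
\psi(\rho)=\log\rho+1-\frac1\rho,\qquad\rho>0 .
\]

\begin{lemma}\label{lem:D}
We have $D\ge H(s,\theta)\ge2\big(S-m(\theta)\big)^2$. Moreover, for every $\rho>0$,
\begin{equation}\label{eq:tangent}
\big(\psi(\rho)\dot I\big)^+\le D+I\,\frac{(\rho-1)^2}\rho .
\end{equation}
\end{lemma}

\begin{proof}
The term of index $k$ in $D$ equals
\[
q_k(1+\lambda k\theta)\big\{d(s_k\,\|\,\bar s_k(\theta))+d(\bar s_k(\theta)\,\|\,s_k)\big\},
\]
so that $D\ge H$. The lower bound on $H$ follows from Pinsker's inequality $d(x\,\|\,y)\ge2(x-y)^2$ and Jensen's inequality.

The function $z\mapsto(z-1)\log z$ is convex on $(0,\infty)$, with derivative $\psi$. It lies above its tangent at $\rho$, which means that
\[
(z-1)\log z\ge\psi(\rho)(z-1)-\frac{(\rho-1)^2}\rho .
\]
We take $z=\lambda k\theta s_k/i_k$, multiply by $q_ki_k$ and sum over $k$. This bounds $\psi(\rho)\dot I$ by the right hand side of \eqref{eq:tangent}, which is nonnegative.
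\end{proof}

\subsection{The corrector}

Taking $\rho=r$ in \eqref{eq:tangent}, one sees that the term $\chi(\theta)Z$ in \eqref{eq:Z} is at most $D$ as long as $\chi(\theta)\le1$. However, $\chi$ decreases strictly from $\chi(0)=1+\lambda$ to $\chi(1)=0$, so a correction is needed when $\theta$ is small. Let $\theta_1\in(0,1)$ be the point where $\chi=1$, and set
\[
h(v)=1-\frac1{\chi(v)},\qquad v\in(0,1).
\]
Then $h$ is positive on $(0,\theta_1)$ and negative on $(\theta_1,1)$, and $h\le\lambda/(1+\lambda)$.

For a continuous function $g$ on $(0,1)$, and with $\sigma=a^{-1}(S)$ as above, let
\[
E_g(S,\theta)=\int_\sigma^\theta\big(S-a(v)\big)g(v)\,\frac{dv}v,\qquad\Lambda_g(S,\theta)=\int_\sigma^\theta g(v)\,\frac{dv}v .
\]
Since $S-a(v)$ has the sign of $v-\sigma$, we have $E_g\ge0$ when $g\ge0$, whatever the order of $\theta$ and $\sigma$. The function $E_g$ is continuously differentiable on $(0,1)^2$. Its integrand vanishes at $v=\sigma$, so that $\partial E_g/\partial S=\Lambda_g$. By \eqref{eq:Z},
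\begin{equation}\label{eq:Edot}
\ddt E_g(S,\theta)=g(\theta)\chi(\theta)Z-\Lambda_g\dot I .
\end{equation}

\begin{definition}[The Lyapunov function]
The corrector is the function
\[
E(S,\theta)=\begin{cases}E_{h^+}(S,\theta)&\text{if }\theta\le\sigma,\\ \big(E_h(S,\theta)\big)^+&\text{if }\theta\ge\sigma,\end{cases}
\]
and we set
\[
V(s,\theta)=H(s,\theta)+\Phi(\theta)-E(S,\theta).
\]
\end{definition}

The corrector is nonnegative. It is also locally Lipschitz on $(0,1)^2$, since it equals $E_{h^+}(S,\theta\wedge\sigma)+(E_h(S,\theta\vee\sigma))^+$.

\begin{lemma}\label{lem:V}
Let $c_0=\frac12(1+\lambda)^{-3}$. Whenever $H(s,\theta)$ is finite,
\begin{equation}\label{eq:Vbounds}
H(s,\sigma)+\Phi(\sigma)+c_0(\theta-\sigma)^2\le V(s,\theta)\le H(s,\theta)+\Phi(\theta).
\end{equation}
In particular $V$ is bounded below.
\end{lemma}

\begin{proof}
The upper bound holds because $E\ge0$. Let $E_1$ denote $E_g$ for the constant function $g=1$. By \eqref{eq:dtheta},
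\[
V=H(s,\sigma)+\Phi(\sigma)+E_1-E .
\]
Since $h\le h^+\le\lambda/(1+\lambda)$, we have $E\le\lambda E_1/(1+\lambda)$. The bound on $a'$ in \eqref{eq:a} gives $E_1\ge\frac12(1+\lambda)^{-2}(\theta-\sigma)^2$, and the lower bound follows.
\end{proof}

\subsection{Decay of the Lyapunov function}

\begin{proposition}\label{prop:decay}
The function $t\mapsto V(s(t),\theta(t))$ is locally Lipschitz on $(0,\infty)$. For almost every $t$, there is a number $\omega\in[a(\theta),1]$ such that
\begin{equation}\label{eq:Vdot}
\dot V\le-D+\omega\Big\{\big(\psi(r)\dot I\big)^+-2\Delta\Big\}.
\end{equation}
Consequently, for almost every $t$,
\begin{equation}\label{eq:decay}
\dot V\le-\big(S-a(\theta)\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:positive} and \ref{lem:entropy} and from the regularity of $E$. Fix a time at which $t\mapsto E(S(t),\theta(t))$ is differentiable. We claim that
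\begin{equation}\label{eq:claim}
\dot V=-D+\omega\big(Z+\Lambda\dot I\big)
\end{equation}
for some $\omega\in[a(\theta),1]$ and some $\Lambda$ lying between $0$ and $\log(\theta/\sigma)$. We distinguish three cases.

\emph{Case 1: $E=0$.} Since $E$ is nonnegative, its time derivative vanishes, and $\dot V=-D+\chi(\theta)Z$ by \eqref{eq:Z}. If $\theta=\sigma$, then $r=1$ and $Z=0$, and we take $\omega=1$ and $\Lambda=0$.

If $\theta\ne\sigma$, then $\theta\ge\theta_1$. Indeed, suppose that $\theta<\theta_1$. If $\theta<\sigma$, then $h^+$ is positive near $\theta$, so that $E=E_{h^+}>0$. If $\sigma<\theta$, then $h$ is positive on $[\sigma,\theta]$, so that $E=E_h>0$. Both are excluded. Hence $a(\theta)\le\chi(\theta)\le1$, and we take $\omega=\chi(\theta)$ and $\Lambda=0$.

\emph{Case 2: $E>0$ and $\theta<\sigma$.} Then $E=E_{h^+}$ near $(S,\theta)$. As $h^+$ does not vanish identically on $[\theta,\sigma]$, we have $\theta<\theta_1$, and therefore $(1-h^+(\theta))\chi(\theta)=1$. By \eqref{eq:Z} and \eqref{eq:Edot}, \eqref{eq:claim} holds with $\omega=1$ and $\Lambda=\Lambda_{h^+}$. This number lies between $0$ and $\log(\theta/\sigma)$ because $0\le h^+\le1$.

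\emph{Case 3: $E>0$ and $\theta>\sigma$.} Then $E=E_h$ near $(S,\theta)$. Since $(1-h)\chi=1$, \eqref{eq:claim} holds with $\omega=1$ and $\Lambda=\Lambda_h$. We have $\Lambda_h\le\log(\theta/\sigma)$ because $h\le1$, and it remains to see that $\Lambda_h\ge0$. As $E_h>0$, we must have $\sigma<\theta_1$, that is $S>a(\theta_1)$. Both $h(v)$ and $a(v)-a(\theta_1)$ have the sign of $\theta_1-v$, so that
\[
\big(S-a(v)\big)h(v)\le\big(S-a(\theta_1)\big)h(v),\qquad v\in(0,1).
\]
Integrating against $dv/v$ on $[\sigma,\theta]$ gives $0<E_h\le(S-a(\theta_1))\Lambda_h$. Thus $\Lambda_h>0$, and the claim is proved.

We now write
\[
Z+\Lambda\dot I=\Big(1-\frac1r+\Lambda\Big)\dot I-2\Delta .
\]
By \eqref{eq:between}, $\Lambda$ lies between $0$ and $\log r$, and $1-1/r$ has the sign of $\log r$. The coefficient of $\dot I$ therefore lies between $0$ and $\psi(r)$, which proves \eqref{eq:Vdot}. Finally, \eqref{eq:tangent} with $\rho=r$ reads $(\psi(r)\dot I)^+\le D+\Delta$. Hence
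\[
\dot V\le-(1-\omega)D-\omega\Delta\le-a(\theta)\Delta ,
\]
and \eqref{eq:decay} follows from \eqref{eq:rid}.
\end{proof}

\section{Large time behaviour of the compact pairwise model}\label{sec:large}

\subsection{The equilibria and the threshold parameter $R$}

By Lemma~\ref{lem:u}, a state is an equilibrium if and only if $s_k=\bar s_k(\theta)$ for all $k$ and $u=b(\theta)$. In view of \eqref{eq:closure}, equilibria correspond to the solutions in $[0,1]$ of
\begin{equation}\label{eq:fixed}
m(\theta)=a(\theta).
\end{equation}
Each such solution does define a state, since $[II]=1-(1+\theta)a(\theta)\ge0$. The solution $\theta=0$ gives the disease free equilibrium. For finite $\K$, the existence and uniqueness of the endemic equilibrium when $R>1$ is due to Nagy and Simon \cite{NS}. The following argument covers all degree distributions, and also shows that the root is simple.

\begin{lemma}\label{lem:equilibria}
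If $R\le1$, the only solution of \eqref{eq:fixed} is $0$. If $R>1$, there is exactly one other solution $\theta_*$. It belongs to $(0,1)$ and satisfies $m'(\theta_*)>a'(\theta_*)$.
\end{lemma}

\begin{proof}
The point $\theta=1$ is not a solution, since $m(1)>0=a(1)$. The function $m$ is continuous on $[0,1]$ and smooth on $(0,1]$. For $\theta>0$, the Cauchy--Schwarz inequality gives
\[
\frac1{m(\theta)}=\min\Big\{\sum_kq_k(1+\lambda k\theta)z_k^2\ :\ \sum_kq_kz_k=1,\ \sum_kkq_kz_k^2<\infty\Big\},
\]
the minimum being attained at $z_k=\bar s_k(\theta)/m(\theta)$. Hence $1/m$ is concave, as a minimum of affine functions. By \eqref{eq:a}, $1/a(\theta)=\lambda\theta+1/(1-\theta)$, which is strictly convex. Thus $f=1/m-1/a$ is strictly concave on $[0,1)$, with $f(0)=0$ and $f(1^-)=-\infty$. By monotone convergence,
\[
\frac{f(\theta)}\theta=\frac1{m(\theta)}\sum_k\frac{\lambda kq_k}{1+\lambda k\theta}-\lambda-\frac1{1-\theta}\longrightarrow R-1\quad\text{as }\theta\downarrow0 .
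\]
If $R\le1$, then $f<0$ on $(0,1)$. If $R>1$, then $f$ has exactly one zero $\theta_*$ in $(0,1)$, and $f'(\theta_*)<0$. Since $m-a=-maf$, the lemma is proved.
\end{proof}

\subsection{Convergence to an equilibrium}\label{subsec:convergence}

\begin{proposition}\label{prop:convergence}
Every solution with $I(0)>0$ converges to an equilibrium as $t\to\infty$.
\end{proposition}

\begin{proof}
Since $V$ is finite at time $1$ and bounded below, \eqref{eq:decay} gives
\[
\int_1^\infty\big(S(t)-a(\theta(t))\big)^2dt<\infty .
\]
The integrand is uniformly continuous, by Lemma~\ref{lem:bounds} and \eqref{eq:closure}. It therefore tends to $0$.

Let $t_n\to\infty$. By Lemma~\ref{lem:bounds}, the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which $u(t_n+\cdot)$ and each $s_k(t_n+\cdot)$ converge locally uniformly on $\R$. Then so do $S(t_n+\cdot)$, by dominated convergence, and $\theta(t_n+\cdot)$. We mark the limits with a tilde. They satisfy \eqref{eq:s}, \eqref{eq:u} and \eqref{eq:closure} on $\R$, and $\tilde S=a(\tilde\theta)>0$. It follows that
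\[
\tilde u=\frac{1-\tilde\theta}{a(\tilde\theta)}=b(\tilde\theta),
\]
so $\tilde u$ is constant by \eqref{eq:u}. As $b$ takes each value at most twice, the continuous function $\tilde\theta$ is constant too. Then $\tilde s_k$ is a bounded solution on $\R$ of $\dot x=1-(1+\lambda k\tilde\theta)x$, whence $\tilde s_k=\bar s_k(\tilde\theta)$.

We have shown that every sequence $t_n\to\infty$ has a subsequence along which the solution converges to an equilibrium. By Lemma~\ref{lem:equilibria}, the continuous function $\theta$ thus has at most two limit points at infinity. The set of these limit points is an interval, so $\theta$ converges. Since an equilibrium is determined by its value of $\theta$, the solution converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $R\le1$]
If $I(0)>0$, we apply Proposition~\ref{prop:convergence} and Lemma~\ref{lem:equilibria}. If $I(0)=0$, the initial state is the disease free equilibrium. Since $R<\infty$, the solution is then constant by Theorem~\ref{thm:existence}.
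\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $R>1$]
By Proposition~\ref{prop:convergence} and Lemma~\ref{lem:equilibria}, we only need to show that a solution with $I(0)>0$ cannot converge to the disease free equilibrium. Let
\[
L=1-[SS]=2[SI]+[II]=I+[SI].
\]
Then $L>0$ at all times by \eqref{eq:lower}, and \eqref{eq:SS} reads
\begin{equation}\label{eq:L}
\dot L=2[SI]\big(\lambda Q[SS]-1\big).
\end{equation}
If the solution converged to the disease free equilibrium, Fatou's lemma would give $\liminf_{t\to\infty}\lambda Q[SS]\ge R>1$. Then $L$ would be eventually nondecreasing, and could not tend to $0$. This is a contradiction.
\end{proof}

\subsection{Speed of convergence}\label{subsec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:rates}, $R>1$]
By Theorem~\ref{thm:main}, $\theta\to\theta_*$, $\sigma\to\theta_*$ and $r\to1$. The inequalities below hold for $t$ large enough, with constants depending only on $\lambda$ and $(p_k)$.

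We first improve \eqref{eq:decay} so as to keep a part of $D$. The function $\psi$ is an increasing diffeomorphism from $(0,\infty)$ to $\R$ with $\psi(1)=0$. Define $\rho$ by $\psi(\rho)=\frac43\psi(r)$. Then $\rho-1\sim\frac43(r-1)$ as $r\to1$, so that $I(\rho-1)^2/\rho\le2\Delta$ for $r$ close to $1$. By \eqref{eq:tangent},
\[
\big(\psi(r)\dot I\big)^+=\frac34\big(\psi(\rho)\dot I\big)^+\le\frac34D+\frac32\Delta .
\]
Inserting this in \eqref{eq:Vdot} and using \eqref{eq:rid}, we obtain
\begin{equation}\label{eq:strong}
\dot V\le-\frac14D-\frac12\big(S-a(\theta)\big)^2 .
\end{equation}

By Lemma~\ref{lem:equilibria}, $\Phi'(\theta_*)=0$ and $\Phi''(\theta_*)>0$. For $v$ near $\theta_*$, the three quantities $\Phi(v)-\Phi(\theta_*)$, $(v-\theta_*)^2$ and $(m(v)-a(v))^2$ are thus within constant factors of each other. By Lemma~\ref{lem:D},
\[
\big(m(\theta)-a(\theta)\big)^2\le2\big(S-m(\theta)\big)^2+2\big(S-a(\theta)\big)^2\le D+2\big(S-a(\theta)\big)^2 .
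\]
The upper bound in \eqref{eq:Vbounds} and the inequality $H\le D$ now give
\[
V-\Phi(\theta_*)\le C\Big\{D+\big(S-a(\theta)\big)^2\Big\}.
\]
On the other hand, the lower bound in \eqref{eq:Vbounds} gives
\begin{equation}\label{eq:coercive}
V-\Phi(\theta_*)\ge H(s,\sigma)+C^{-1}(\sigma-\theta_*)^2+c_0(\theta-\sigma)^2 .
\end{equation}
With \eqref{eq:strong}, we conclude that $V-\Phi(\theta_*)=O(e^{-2ct})$ for some $c\in(0,1)$, and then that $\theta-\theta_*=O(e^{-ct})$.

We apply \eqref{eq:difference}, taking the endemic equilibrium as the second solution. Since $\lambda ks_k^*\le1/\theta_*$,
\[
\sup_k|s_k(t)-s_k^*|\le e^{-t}+\frac1{\theta_*}\int_0^te^{-(t-t')}|\theta(t')-\theta_*|\,dt'=O(e^{-ct}).
\]

Finally, suppose that $\K$ is finite. Then $V$ is continuous in a neighbourhood of the endemic equilibrium, and has a strict local minimum there by \eqref{eq:coercive}, which holds in such a neighbourhood. Since $V$ does not increase along solutions, this equilibrium is stable by Lyapunov's theorem.
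\end{proof}

In the two remaining cases, the solution converges to the disease free equilibrium, and $\lambda Q\to R$ by dominated convergence. Equations \eqref{eq:SI} and \eqref{eq:II} become, as $t\to\infty$,
\begin{equation}\label{eq:linear}
\ddt[SI]=[II]-\big(1+\lambda-R+o(1)\big)[SI],\qquad\ddt[II]=-2[II]+\big(2\lambda+o(1)\big)[SI].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rates}, $R=1$]
By \eqref{eq:L}, $\dot L=o(L)$. Since $[II]=L-2[SI]$, we deduce from \eqref{eq:linear} that
\[
\ddt\frac{[SI]}L=1-(2+\lambda)\frac{[SI]}L+o(1).
\]
Hence $[SI]/L$ and $\theta/L$ tend to $1/(2+\lambda)$, and $I/L$ tends to $(1+\lambda)/(2+\lambda)$. Similarly,
\[
\ddt\frac{i_k}L=-\Big(1+\frac{\dot L}L\Big)\frac{i_k}L+\lambda ks_k\frac\theta L .
\]
This shows that $i_k/\theta\to\lambda k$ for each $k$, and that $i_k/\theta\le Ck$ after some time, where neither this time nor $C$ depends on $k$.

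Using $R=1$, we can write
\[
S\big(\lambda Q[SS]-1\big)=\lambda(1-\theta)QS^2-S=I-\lambda\theta QS^2-\lambda\sum_k(k-1)q_ki_k .
\]
We divide by $\theta$ and let $t\to\infty$. As $\sum_kk(k-1)q_k=M+1/\lambda$ is finite, dominated convergence gives the limit
\[
(1+\lambda)-1-\lambda^2\Big(M+\frac1\lambda\Big)=-\lambda^2M .
\]
By \eqref{eq:L}, the derivative of $1/L$ therefore tends to $2\lambda^2M/(2+\lambda)^2$. Thus $tL(t)\to(2+\lambda)^2/(2\lambda^2M)$, and we multiply by the limit of $I/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}, $R<1$]
The quadratic polynomial $(1+\lambda-R-x)(2-x)-2\lambda$ is positive at $x=0$ and negative at $x=1$, so it has exactly one root $\kappa$ in $(0,1)$. Let
\[
U=[SI]+\frac{[II]}{2-\kappa}.
\]
By \eqref{eq:linear} and the definition of $\kappa$, we have $\dot U=(-\kappa+o(1))U$. Since $0<I/2\le U\le I$, it follows that $t^{-1}\log I(t)\to-\kappa$.
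\end{proof}

\end{document}
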